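\documentclass[aps,pra,onecolumn,a4paper,10pt,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\proj}[1]{\lvert #1\rangle\!\langle #1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Strong converse and fixed-error bounds for energy-constrained\\
two-way communication over Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy-dependent limit $\cF(N)$ on adaptive two-way communication over
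lossy, amplifying, and additive-noise Gaussian channels has been known as a
weak converse. We strengthen it for quantum transmission, entanglement
distribution, private communication, and key agreement. Under a mean
constraint of $N$ photons per use, the rate at any error $\varepsilon\in(0,1)$
is at most $\cF(N/(1-\varepsilon))$, which is strictly below the earlier
fixed-error bounds. Under a hard budget on the total photon number, $\cF(N)$
is an exponential strong-converse rate for arbitrary adaptive protocols. This
answers a question that was open even for pure loss. We also derive the
second-order term in closed form. The fixed-error rate and the second-order
term are attained by LOCC for pure loss and quantum-limited amplification, and
by PPT-assisted entanglement distribution for all the noisy channels. Whether
LOCC can reach $\cF(N)$ in the presence of excess noise is not decided here.
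\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Optical and microwave links are commonly modeled by phase-insensitive Gaussian
channels, which attenuate or amplify a mode and add
noise~\cite{Weedbrook}. Two parties connected by such a link can store quantum
systems, communicate publicly, and adapt each signal to earlier results. The
entanglement or key that they obtain depends on the number of photons they may
send, the number of channel uses, and the error they tolerate.

Without an energy constraint, the PLOB bound $\Phi$ limits the two-way
capacities~\cite{PLOB}, and it is a strong-converse rate~\cite{WTB,OP}. At mean
input energy $N$, the capacities are known for pure loss~\cite{Loss,FMLG} and
for quantum-limited amplification~\cite{Loss}. For channels with excess noise,
Pirandola~\cite{Noisy} obtained a weak-converse bound $\cF(N)$ by sector
teleportation simulation. Barber and Pirandola~\cite{BP} then showed that
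$\cF(N)$ is achievable, also within a hard photon budget, by operations that
completely preserve positivity of the partial transpose (PPT). The capacities
under local operations and classical communication (LOCC) have been reduced to
the distillation of one Gaussian state~\cite{Reduction}, but their values
remain unknown.

These finite-energy results concern vanishing error. At error $\varepsilon$,
Lemma~1 of Ref.~\cite{Noisy} bounds the asymptotic rate by
$\cF(N)/(1-\varepsilon)$ for entanglement and by $\cF(N)/(1-\varepsilon)^2$ for
key. That work leaves finite-blocklength refinements and stricter photon
constraints open. An energy-dependent strong converse is available for the two
quantum-limited channels when all inputs are sent in parallel, and its
extension to adaptive protocols is posed as an open problem in
Ref.~\cite{Loss}. An adaptive result of this kind is known for bosonic
dephasing~\cite{AS}, a channel that conserves photon number.

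We address these questions for all three Gaussian families. Under the
assumptions of Ref.~\cite{Noisy}, we lower both fixed-error bounds to
$\cF(N/(1-\varepsilon))$. Under a hard photon budget, we prove an adaptive
exponential strong converse at $\cF(N)$ and find the correction of order
$\sqrt n$. The results have the same form as those for the classical Gaussian
channel with feedback, under expected~\cite{TFT} and peak~\cite{FT} power
constraints.

The proof compares the protocol with a second run over an
entanglement-breaking channel. The closest earlier argument is that of
Ortolano and Pirandola~\cite{OP}, who change the state of the environment and
recover the energy-independent bound $\Phi$. To retain the energy, we also
reweight the input by its photon number. The reweighting is not a physical
operation, and the photon numbers sent at different times need not have a
joint distribution. We therefore work with amplitudes. An exact tail-sum
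identity replaces Markov's inequality, and a smoothing inequality replaces the
martingale central limit theorem.

Section~\ref{sec:results} states the results, and Sec.~\ref{sec:conclusion}
discusses what remains open. Appendix~\ref{app:structure} lists the
dependencies of the proof. Appendix~\ref{app:comparison} constructs the
comparison channel, Appendices~\ref{app:adaptive} and~\ref{app:second} prove
the converses, and Appendix~\ref{app:codes} gives matching codes and
high-energy limits.

\section{Main results}\label{sec:results}
\subsection{Channels and operational assumptions}
The channel $\cG_{\tau,v}$ maps a coherent state of amplitude $\alpha$ to a
thermal state of mean photon number $v$, displaced by $\sqrt\tau\alpha$. The
three families are listed in Table~\ref{tab:channels}. We assume
\begin{equation}
 \max\{0,\tau-1\}\le v<\tau,\qquad(\tau,v)\ne(1,0).
 \label{eq:range}
\end{equation}
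This excludes only the identity and the entanglement-breaking channels.
Logarithms are natural, so rates are in nats.

\begin{table}[h]
\caption{Channel parameters. The quantum-limited channels have $\nu=0$.}
\label{tab:channels}
\begin{ruledtabular}
\begin{tabular}{lcc}
Channel & $\tau$ & $v$\\
\hline
Thermal loss & $0<\eta<1$ & $(1-\eta)\nu$\\
Amplifier & $\kappa>1$ & $(\kappa-1)(\nu+1)$\\
Additive noise & $1$ & $\xi>0$
\end{tabular}
\end{ruledtabular}
\end{table}

We use the protocol model of Ref.~\cite{Noisy}. Alice and Bob begin with
independent local systems and interleave $n$ channel uses with LOCC. Their
memories are unrestricted. Eve holds the purified channel environments and the
public transcript, jointly denoted by $E$. For a target of size $d$, the error
is at most $\varepsilon$ if
\begin{equation}
 1-\Tr(\Phi_d\,\sigma_{Q_AQ_B})\le\varepsilon
 \qquad\text{or}\qquad
 \tfrac12\norm{\kappa_{K_AK_BE}-\tau_d^{\rm key}\otimes\kappa_E}_1\le\varepsilon,
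 \label{eq:errors}
\end{equation}
for entanglement and key, respectively. Here $\sigma$ and $\kappa$ are the
output states, $\Phi_d$ is the maximally entangled projector, and
$\tau_d^{\rm key}=d^{-1}\sum_a\proj{aa}$. With these criteria, quantum and
private transmission are special cases of entanglement distribution and key
agreement. Every converse below holds for all four tasks. For the two quantum
tasks it also holds when LOCC is replaced by PPT assistance.

We consider two photon constraints, with $N>0$. Let $x_l$ be the unconditional
mean photon number of the $l$th input. The \emph{mean constraint} of
Ref.~\cite{Noisy} is
\begin{equation}
 \sum_{l=1}^nx_l\le nN.
 \label{eq:mean}
\end{equation}
For the second constraint, imagine a register to which the photon number of
each input is added coherently, and let $M$ be its reading after the last use.
The \emph{hard budget} is
\begin{equation}
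 \Pr(M>nN)=0.
 \label{eq:hard}
\end{equation}
The register only serves to state the constraint, and the error is evaluated
without it. For parallel inputs, Eq.~\eqref{eq:hard} is the cutoff of
Ref.~\cite{Loss}. It also holds for every adaptive sender who draws her
signals, by number-conserving operations, from a store of at most $nN$
photons.

\subsection{A common fixed-error bound and strong converse}
Let $\varphi(x)=x\ln x$ and $g(x)=\varphi(1+x)-\varphi(x)$. Following
Ref.~\cite{Noisy}, put
\begin{equation}
 y=\tau N+v,\quad L=1+N+y,\quad
 t=\frac{L-\sqrt{L^2-4\tau N(N+1)}}2,\quad u=N-t,\quad w=y-t.
\end{equation}
We also write $D=L-t$ and $\Delta=1+u+w$. The bound of Ref.~\cite{Noisy} is
\begin{equation}
 \cF(N)=\varphi(t)+\varphi(D)-\varphi(N)-\varphi(y)-g(u)-g(w).
 \label{eq:F}
\end{equation}
It is shown there that $u,w\ge0$ and that $\cF$ is concave and nondecreasing,
with limits $0$ and $\Phi>0$ at zero and infinite energy. The same holds for
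the quantum-limited channels~\cite{Loss,BP}. Since $\cF$ is analytic on
$(0,\infty)$, bounded, and nonconstant, it is strictly concave and $\cF'>0$.

\begin{theorem}[Fixed-error converse]\label{thm:mean}
Let $0\le\varepsilon<1$. Every adaptive protocol that obeys the mean
constraint and has error at most $\varepsilon$ satisfies
\begin{equation}
 \boxed{\ \ln d\le n\,\cF\!\left(\frac N{1-\varepsilon}\right)
        +O\bigl(\sqrt{n\ln n}\bigr).\ }
\end{equation}
The implied constant depends only on $\tau,v,N,\varepsilon$.
\end{theorem}
\noindent An explicit version for every $n$ is Eq.~\eqref{eq:explicit}. The
limit $\varepsilon\to0$ recovers Theorem~1 of Ref.~\cite{Noisy}.

For the second result, define
\begin{equation}
 \beta_1=\ln\frac{t(1+u)}{yu},\qquad\beta_2=\ln\frac{y(1+w)}{Dw},
\end{equation}
with the convention that $\beta_1=0$ if $u=0$ and $\beta_2=0$ if $w=0$. The
\emph{dispersion} is
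\begin{equation}
 \cV(N)=\beta_1^2u(1+u)+\beta_2^2w(1+w)
 -\frac{[\beta_1u(1+u)D+\beta_2w(1+w)t]^2}{\Delta^2N(N+1)}.
 \label{eq:V}
\end{equation}
It is positive by Lemma~\ref{lem:counts}. Let $z_\varepsilon$ be the
$\varepsilon$-quantile of the standard normal distribution.

\begin{theorem}[Adaptive strong converse]\label{thm:hard}
Consider adaptive protocols that obey the hard budget and have error at most
$\varepsilon$.

(a) For every $R>\cF(N)$ there is an exponent $\mathsf E(R)>0$, given in
Eq.~\eqref{eq:exponent}, such that $\ln d\ge nR$ implies
\begin{equation}
 \boxed{\ 1-\varepsilon\le9(nN+1)\,e^{-n\mathsf E(R)}.\ }
\end{equation}

(b) For fixed $0<\varepsilon<1$,
\begin{equation}
 \boxed{\ \ln d\le n\cF(N)+z_\varepsilon\sqrt{n\cV(N)}+o(\sqrt n).\ }
 \label{eq:second}
\end{equation}
\end{theorem}

\subsection{Specification of the bounds to the three channels}\label{sec:three}
The bounds for each family follow by substituting Table~\ref{tab:channels}.
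For \emph{thermal loss}, \emph{noisy amplification}, and \emph{additive
noise}, the dispersion tends at infinite energy to
\begin{equation}
 \nu(1+\nu)\ln^2\frac{\eta(1+\nu)}\nu,\qquad
 \nu(1+\nu)\ln^2\frac{1+\nu}{\kappa\nu},\qquad(1-\xi)^2,
 \label{eq:limits}
\end{equation}
respectively. These are the variances that appear in the unconstrained strong
converse~\cite{WTB}.

The formulas simplify on the quantum-limited boundary. For \emph{pure loss},
$w=0$ and $u=(1-\eta)N$, so
\begin{equation}
 \cF(N)=g(N)-g(u),\qquad\cV(N)=\eta(1-\eta)N\,g'(u)^2.
 \label{eq:pureloss}
\end{equation}
For the \emph{quantum-limited amplifier}, $u=0$ and $w=(\kappa-1)(N+1)$, so
\begin{equation}
 \cF(N)=g(y)-g(w),\qquad\cV(N)=\kappa(\kappa-1)(N+1)\,[g'(w)-g'(y)]^2.
 \label{eq:pureamp}
\end{equation}

\subsection{Proof sketch}
Purify the protocol and call its final vector $\Psi$. Expanding every input in
the number basis writes $\Psi$ as a sum over photon-number histories. Let
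$\Psi_{>m}$ be the part that remains after removing all histories with at most
$m$ photons in total. Different histories can interfere, so
$\norm{\Psi_{>m}}^2$ is not in general a probability.

We construct dilations of $\cG_{\tau,v}$ and of a heterodyne-and-prepare
channel whose number-resolved components are proportional. Over $n$ uses, the
proportionality factor depends only on three totals: the input photon number
and two photon numbers of the environment. Components with a small factor
contribute little to a large target, because the heterodyne channel
distributes neither entanglement nor key. Components with a large factor and
few input photons have small norm. This gives the following inequality.

\begin{lemma}[Finite-block converse]\label{lem:finite}
Fix any reference energy $N>0$. For every adaptive protocol with error at most
$\varepsilon$, every integer $m\ge0$, and every $\theta>0$,
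\begin{equation}
 \sqrt{1-\varepsilon}\le\norm{\Psi_{>m}}
 +3\sqrt{m+1}\,\exp\!\left[-\frac{\theta\ln d-n\Lambda_0(\theta)
 -m\Lambda_1(\theta)}{2+4\theta}\right].
 \label{eq:master}
\end{equation}
The elementary functions $\Lambda_0,\Lambda_1$ are given in
Eq.~\eqref{eq:Lambda}. They satisfy $\Lambda_1(\theta)\ge0$ and
\begin{equation}
 \Lambda_0(\theta)+N\Lambda_1(\theta)
 =\theta\cF(N)+\tfrac12\theta^2\cV(N)+O(\theta^3).
 \label{eq:expansion}
\end{equation}
\end{lemma}

Under the hard budget, $\Psi_{>m}=0$ for $m=\lfloor nN\rfloor$. Squaring
Eq.~\eqref{eq:master} then gives Theorem~\ref{thm:hard}(a) with
\begin{equation}
 \mathsf E(R)=\sup_{\theta>0}
 \frac{\theta R-\Lambda_0(\theta)-N\Lambda_1(\theta)}{1+2\theta},
 \label{eq:exponent}
\end{equation}
which is positive for $R>\cF(N)$ by Eq.~\eqref{eq:expansion}. The error still
tends to one if $\norm{\Psi_{>m}}$ only tends to zero.

Under the mean constraint we use the identity
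\begin{equation}
 \sum_{m\ge0}\norm{\Psi_{>m}}^2=\sum_{l=1}^nx_l,
 \label{eq:tailsum}
\end{equation}
which holds in spite of the interference. At a rate above $\cF(N')$,
Eq.~\eqref{eq:master} forces each of the first $nN'$ terms on the left to be at
least about $1-\varepsilon$. Hence $(1-\varepsilon)N'\le N$, which is the
content of Theorem~\ref{thm:mean}.

\subsection{Achievable benchmarks and comparisons}
For every $0<\varepsilon<1$, strict concavity and monotonicity give
\begin{equation}
 \cF\!\left(\frac N{1-\varepsilon}\right)
 <\min\left\{\frac{\cF(N)}{1-\varepsilon},\ \Phi\right\}.
\end{equation}
Theorem~\ref{thm:mean} therefore improves both the fixed-error bounds of
Ref.~\cite{Noisy} and the unconstrained strong converse~\cite{WTB,OP}, for
every channel in Eq.~\eqref{eq:range} and every finite energy. Under the hard
budget and for $\varepsilon<1/2$, Eq.~\eqref{eq:second} places the rate
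strictly below $\cF(N)$ at all sufficiently large blocklengths. The next
result shows in which settings these bounds are exact.

\begin{theorem}[Matching codes]\label{thm:codes}
Fix $0<\varepsilon<1$ and let $d_n^*$ be the largest attainable target size.
Consider either (i) any of the four tasks with LOCC over a pure-loss or
quantum-limited amplifier channel, or (ii) PPT-assisted entanglement
distribution over any channel in Eq.~\eqref{eq:range}. Then
\begin{equation}
 \ln d_n^*=
 \begin{cases}
 n\cF\bigl(N/(1-\varepsilon)\bigr)+o(n)&\text{under the mean constraint},\\[2pt]
 n\cF(N)+z_\varepsilon\sqrt{n\cV(N)}+o(\sqrt n)&\text{under the hard budget}.
 \end{cases}
\end{equation}
\end{theorem}
\noindent For example, the four two-way $\varepsilon$-capacities of pure loss
under the mean constraint all equal
\begin{equation}
 g\!\left(\frac N{1-\varepsilon}\right)
 -g\!\left(\frac{(1-\eta)N}{1-\varepsilon}\right).
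\end{equation}
The capacity~\cite{Loss,FMLG} and the strong-converse threshold~\cite{Loss}
are the two endpoints of this curve.

\section{Conclusions}\label{sec:conclusion}
We have shown that $\cF(N)$ is an exponential strong-converse rate for adaptive
protocols with a hard photon budget, and we have found its second-order
correction. Under a mean constraint, the corresponding bound at error
$\varepsilon$ is $\cF(N/(1-\varepsilon))$. The key error enters these formulas
in the same way as the entanglement infidelity. The bounds are exact for LOCC
on the quantum-limited channels and for PPT-assisted entanglement distribution
on all the channels considered.

We have not lowered the asymptotic bound at vanishing error. PPT assistance
attains that value~\cite{BP}, so a smaller bound would have to use a property
of LOCC that PPT operations lack. Whether such a bound exists for channels
with excess noise remains open. We also make no claim that the exponent
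$\mathsf E(R)$ or the remainder in Theorem~\ref{thm:mean} is optimal.

\appendix
\section{Structure of the proof}\label{app:structure}
Lemmas~\ref{lem:dilations} and~\ref{lem:counts} concern one channel use. They
give the two proportional dilations and the statistics of the proportionality
factor. Lemmas~\ref{lem:tailsum} and~\ref{lem:target} concern a whole
protocol. The former proves Eq.~\eqref{eq:tailsum}, and the latter converts
the two error criteria into one norm inequality. Together they yield
Lemma~\ref{lem:finite} and Theorems~\ref{thm:mean} and~\ref{thm:hard}(a).
Theorem~\ref{thm:hard}(b) also needs the smoothing inequality of
Lemma~\ref{lem:smoothing}. Theorem~\ref{thm:codes} combines the converses with
the codes of Appendix~\ref{app:codes}.

\section{An entanglement-breaking comparison at finite energy}
\label{app:comparison}
Fix the reference energy $N>0$. We have $D=1+N+w=1+y+u=\Delta+t$, and the
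quadratic equation for $t$ gives
\begin{equation}
 tD=\tau N(N+1),\quad t-uw=N(\tau-v),\quad
 u(1+w)=N(1+v-\tau),\quad w(1+u)=v(N+1).
 \label{eq:identities}
\end{equation}
Thus $w=0$ only for pure loss, and $u=0$ only for the quantum-limited
amplifier. For $u>0$ and $w>0$, respectively,
\begin{equation}
 e^{\beta_1}=1+\frac{N(\tau-v)}{yu}>1,\qquad
 e^{\beta_2}=1+\frac{N(\tau-v)}{Dw}>1.
 \label{eq:positive}
\end{equation}
Define
\begin{equation}
 \ell=\frac tD,\quad\beta_*=\ln\frac D{(1+u)(1+w)},\quad
 \beta_0=\ln\frac{tD}{Ny}>0,\quad
 \lambda(k,i,j)=\beta_*+\beta_0k-\beta_1i-\beta_2j.
\end{equation}
Collecting the coefficients of each logarithm shows that
\begin{equation}
 \lambda(N,u,w)=\cF(N).
 \label{eq:lambdaF}
\end{equation}
Call a pair of nonnegative integers $(i,j)$ \emph{admissible} if $i=0$
whenever $u=0$, and $j=0$ whenever $w=0$. With excess noise, every pair is
admissible.

\subsection{Two proportional dilations}
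Let $V$ map the input mode to Bob's mode $b$ and two environment modes
$e_1,e_2$. We write $V_{kij}=\Pi_{ij}VP_k$, where $P_k$ projects onto $k$ input
photons and $\Pi_{ij}$ onto the environment numbers $(i,j)$.

\begin{lemma}[Proportional dilations]\label{lem:dilations}
Let $\tau'=y/(N+1)$. There are Stinespring isometries $V$ of $\cG_{\tau,v}$ and
$V'$ of $\cG_{\tau',\tau'}$ such that
\begin{equation}
 V_{kij}=e^{\lambda(k,i,j)/2}\,V'_{kij}
 \label{eq:proportional}
\end{equation}
for admissible $(i,j)$, and $V_{kij}=0$ otherwise.
\end{lemma}
\begin{proof}
\emph{1. A family of Gaussian maps.}
Write $|\alpha)=e^{\alpha a^\dagger}\ket0$ for an unnormalized coherent state.
Let $p=(p_0,p_1,p_2)$ have $p_0>0$, $p_1,p_2\ge0$, and
$\cD(p):=1-(1-\ell)p_2-\ell p_1p_2>0$. Set
\begin{equation}
 \cK_p|\alpha)=\exp\!\Bigl[\sqrt\ell\,(\tilde\alpha b^\dagger
 -\tilde e_1\tilde e_2)+\sqrt{1-\ell}\,(\tilde\alpha\tilde e_1
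 +b^\dagger\tilde e_2)\Bigr]\ket0,\qquad
 \tilde\alpha=\frac\alpha{\sqrt{p_0}},\quad\tilde e_h=\sqrt{p_h}\,e_h^\dagger.
 \label{eq:family}
\end{equation}
For $0\le f<1$ we have the Gaussian integral
\[
 \bigl\lVert e^{c_1e_1^\dagger+c_2e_2^\dagger-fe_1^\dagger e_2^\dagger}\ket0\bigr\rVert^2
 =\frac1{1-f^2}\exp\frac{|c_1|^2+|c_2|^2-2f\re(c_1c_2)}{1-f^2}.
\]
Projecting Bob's mode onto $|\zeta)$ therefore gives
\begin{gather}
 \norm{(\zeta|\cK_p|\alpha)}^2
 =\frac{\exp[A|\alpha|^2+B|\zeta|^2+2C\re(\alpha\bar\zeta)]}{1-\ell p_1p_2},
 \label{eq:kernel}\\
 (A,B,C)=\frac{\bigl((1-\ell)p_1/p_0,\ (1-\ell)p_2,\
 \sqrt{\ell/p_0}\,(1-p_1p_2)\bigr)}{1-\ell p_1p_2}.\notag
\end{gather}
The matrix element $(\zeta|\cG_{\tau,v}(|\alpha)(\alpha|)|\zeta)$ has the same
exponential form, with prefactor $1-B$ and
\begin{equation}
 (A,B,C)=(1+v-\tau,\ v,\ \sqrt\tau)/(1+v).
 \label{eq:match}
\end{equation}
Diagonal coherent-state elements determine all the others by analyticity.
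Moreover, $\cD(p)=(1-B)(1-\ell p_1p_2)$. Hence $\sqrt{\cD(p)}\,\cK_p$ extends to
a Stinespring isometry of $\cG_{\tau,v}$ whenever Eq.~\eqref{eq:match} holds.

\smallskip\noindent\emph{2. The two members.}
Take
\begin{equation}
 q=\Bigl(\frac N{N+1},\frac u{1+u},\frac w{1+w}\Bigr),\qquad
 q'=\Bigl(\frac{\tau N}y,\frac ty,\frac yD\Bigr).
\end{equation}
Equation~\eqref{eq:identities} gives $D+uw=(N+1)(1+v)$, and then
\[
 1-\ell=\frac\Delta D,\quad
 \sqrt{\frac\ell{q_0}}=\frac{\sqrt\tau(N+1)}D,\quad
 1-q_1q_2=\frac\Delta{(1+u)(1+w)},\quad
 1-\ell q_1q_2=\frac{\Delta(N+1)(1+v)}{D(1+u)(1+w)}.
\]
Substitution verifies Eq.~\eqref{eq:match} for $p=q$. For $p=q'$ we have
$q_1'q_2'=\ell$ and $1+\ell=L/D$, so
$(A,B,C)=(N+1,\,y,\,\sqrt{y(N+1)})/L$. This is Eq.~\eqref{eq:match} with both
channel parameters equal to $\tau'$. The normalizations are
\begin{equation}
 \cD(q)=\frac{\Delta(N+1)}{D(1+u)(1+w)},\qquad
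 \cD(q')=\frac{\Delta(N+1)}{D^2}.
\end{equation}
Put $V=\sqrt{\cD(q)}\,\cK_q$ and $V'=\sqrt{\cD(q')}\,\cK_{q'}$.

\smallskip\noindent\emph{3. Proportionality.}
By Eq.~\eqref{eq:family}, the component $(k,i,j)$ of $\cK_p$ depends on $p$
only through the factor $(p_0^{-k}p_1^ip_2^j)^{1/2}$. We have
$\cD(q)/\cD(q')=e^{\beta_*}$, and $q_h'/q_h=e^{\beta_h}$ whenever $q_h>0$. This
proves both assertions.
\end{proof}

\subsection{Statistics of the proportionality factor}
For $s=(s_1,s_2)$, let $\cD_s=\cD(q_0,q_1s_1,q_2s_2)$ and define $c_s,r_s$ by
\begin{equation}
 c_s=\frac{\cD(q)}{\cD_s},\qquad
 1-q_0r_s=\frac{(1-\ell)(1-q_1s_1)(1-q_2s_2)}{\cD_s}.
 \label{eq:cr}
\end{equation}
With $s(\theta)=(e^{-\theta\beta_1},e^{-\theta\beta_2})$, set
\begin{equation}
 \Lambda_0(\theta)=\theta\beta_*+\ln c_{s(\theta)},\qquad
 \Lambda_1(\theta)=\theta\beta_0+\ln r_{s(\theta)}.
 \label{eq:Lambda}
\end{equation}

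\begin{lemma}[Environment counts]\label{lem:counts}
There is a conditional distribution $\pi(i,j|k)$ such that
\begin{equation}
 V_{kij}^\dagger V_{k'i'j'}=\delta_{kk'}\delta_{ii'}\delta_{jj'}\,\pi(i,j|k)P_k,
 \qquad
 \sum_{i,j}\pi(i,j|k)\,e^{\theta\lambda(k,i,j)}
 =e^{\Lambda_0(\theta)+k\Lambda_1(\theta)}.
 \label{eq:counts}
\end{equation}
The second identity holds, and both $\Lambda_0$ and $\Lambda_1$ are analytic,
on a neighborhood of $[0,\infty)$. Furthermore, $\Lambda_1'(0)=\cF'(N)$,
$\Lambda_1(\theta)\ge0$ for $\theta\ge0$, $\cV(N)>0$, and
Eq.~\eqref{eq:expansion} holds.
\end{lemma}
\begin{proof}
\emph{1. Generating function.}
Let $0<s_1,s_2\le1$ and $p=(q_0,q_1s_1,q_2s_2)$. Integrating
Eq.~\eqref{eq:kernel} against $e^{-|\zeta|^2}d^2\zeta/\pi$ gives
$\cD_s^{-1}e^{r|\alpha|^2}$ with $r=A+C^2/(1-B)$. The identity
\begin{equation}
 \ell(1-x)^2-(1-\ell)^2x=(\ell-x)(1-\ell x),
 \label{eq:factor}
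\end{equation}
at $x=p_1p_2$, gives $q_0r=[\ell+(1-\ell)p_1-p_1p_2]/\cD_s$, so $r=r_s$. It
follows that
\[
 \sum_{i,j}s_1^is_2^j\,V^\dagger\Pi_{ij}V=\sum_kc_sr_s^kP_k.
\]
Comparing coefficients shows that each $V^\dagger\Pi_{ij}V$ is diagonal in the
number basis. Its entries $\pi(i,j|k)$ have generating function $c_sr_s^k$.
This series converges for all positive $s_1,s_2$ with $\cD_s>0$, which proves
Eq.~\eqref{eq:counts} and the analyticity.

\smallskip\noindent\emph{2. Mean.}
By Eq.~\eqref{eq:counts}, all conditional cumulants are affine in $k$. Let $k$
be geometric with mean $N$. Then $(i,j)$ has generating function
$(1-q_0)c_s/(1-q_0r_s)$, which is proportional to
$[(1-q_1s_1)(1-q_2s_2)]^{-1}$. Thus $i$ and $j$ are independent geometric
variables with means $u$ and $w$. Equation~\eqref{eq:lambdaF} gives
$\Lambda_0'(0)+N\Lambda_1'(0)=\cF(N)$.

\smallskip\noindent\emph{3. Slope.}
The slopes of $\EE[i|k]$ and $\EE[j|k]$ are the partial derivatives of $r_s$ at
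$s=(1,1)$. Using $\Delta(N+1)-tw=(1+u)D$ in Eq.~\eqref{eq:cr}, we find them to
be
\begin{equation}
 \dot u=\frac{u(1+u)D}{\Delta N(N+1)},\qquad
 \dot w=\frac{w(1+w)t}{\Delta N(N+1)}.
 \label{eq:slopes}
\end{equation}
Differentiating the last two identities in Eq.~\eqref{eq:identities} shows that
these are also $du/dN$ and $dw/dN$. Regard Eq.~\eqref{eq:F} as a function of
$(N,u,w)$, with $t=N-u$, $y=N-u+w$, and $D=1+N+w$. Its partial derivatives are
$\beta_0,-\beta_1,-\beta_2$, where a variable that vanishes identically is
omitted. Hence
\[
 \Lambda_1'(0)=\beta_0-\beta_1\dot u-\beta_2\dot w=\cF'(N)>0.
\]
The function $\Lambda_1$ is the limit of the convex functions
$(\Lambda_0+k\Lambda_1)/k$, and $\Lambda_1(0)=0$. It is therefore nonnegative
for $\theta\ge0$.

\smallskip\noindent\emph{4. Variance.}
For geometric $k$, the law of total variance gives
\begin{equation}
 \Lambda_0''(0)+N\Lambda_1''(0)=\EE\Var(\beta_1i+\beta_2j\,|\,k)
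 =\beta_1^2u(1+u)+\beta_2^2w(1+w)-N(N+1)(\beta_1\dot u+\beta_2\dot w)^2.
 \label{eq:totalvariance}
\end{equation}
This equals $\cV(N)$. If $w>0$, then $\pi(0,0|0)$ and $\pi(0,1|0)$ are both
positive, so $\cV(N)>0$. If $w=0$, positivity follows from
Eq.~\eqref{eq:pureloss}.
\end{proof}

\section{A common adaptive converse}\label{app:adaptive}
\subsection{Photon-number amplitudes}
Represent each stage between channel uses by an isometry $T_l$ that does not
act on earlier channel environments. For key protocols, Eve receives one copy
of each public message. A register $\mathsf R$ collects everything outside
$K_AK_BE$, including further copies of the messages and keys. All dilations of
the channel give the same key error, so we may use $V$. The final vector is
$\Psi=T_nV\cdots T_1V\psi_0$.

Define components recursively by
\begin{equation}
 \Psi^{(l)}_{M,U,W}=T_l\sum_{k,i,j}V_{kij}\,\Psi^{(l-1)}_{M-k,U-i,W-j},
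 \label{eq:recursion}
\end{equation}
where $\Psi^{(0)}_{0,0,0}=\psi_0$ and all other initial components vanish. We
drop the superscript when $l=n$. Components with different $(U,W)$ are
orthogonal, since $U$ and $W$ are total photon numbers of the environment. Put
\begin{equation}
 \Psi_M=\sum_{U,W}\Psi_{M,U,W},\qquad\Psi_{>m}=\Psi-\sum_{M\le m}\Psi_M.
\end{equation}
The vectors $\Psi_M$ need not be orthogonal. For coefficients $f$ supported on
$M\le m$, the Cauchy--Schwarz inequality gives
\begin{equation}
 \Bigl\lVert\sum f\,\Psi_{M,U,W}\Bigr\rVert^2
 \le(m+1)\sum|f|^2\norm{\Psi_{M,U,W}}^2.
 \label{eq:CS}
\end{equation}

For $\phi=(\phi_0,\phi_1,\phi_2)$, let $\Psi(\phi)$ be the final vector when
every $V$ is replaced by
$e^{\mathrm i(\phi_1e_1^\dagger e_1+\phi_2e_2^\dagger e_2)}V
e^{\mathrm i\phi_0a^\dagger a}$. This is a continuous family of unit vectors
whose Fourier coefficients are $\Psi_{M,U,W}$. By Parseval's identity,
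$\sum\norm{\Psi_{M,U,W}}^2=1$. The register in Eq.~\eqref{eq:hard} reads $M$
with probability $\norm{\Psi_M}^2$. The hard budget therefore makes $\Psi_M$
vanish for $M>nN$, and uniqueness of Fourier coefficients gives
$\Psi_{>\lfloor nN\rfloor}=0$.

Primes denote the same objects with $V'$ in place of $V$ and with the same
$T_l$. By Lemma~\ref{lem:dilations}, only admissible $(U,W)$ occur in $\Psi$,
and for these
\begin{equation}
 \Psi_{M,U,W}=e^{J/2}\,\Psi'_{M,U,W},\qquad
 J=n\beta_*+\beta_0M-\beta_1U-\beta_2W.
 \label{eq:J}
\end{equation}
By Eq.~\eqref{eq:counts}, the operator
$\sum e^{[\theta\lambda-\Lambda_0(\theta)-k\Lambda_1(\theta)]/2}V_{kij}$ is also
an isometry. Parseval's identity for the protocol run with this isometry reads
\begin{equation}
 \sum_{M,U,W}e^{\theta J-n\Lambda_0(\theta)-M\Lambda_1(\theta)}
 \norm{\Psi_{M,U,W}}^2=1.
 \label{eq:tilt}
\end{equation}

\begin{lemma}[Tail sum]\label{lem:tailsum}
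Every adaptive protocol satisfies Eq.~\eqref{eq:tailsum}.
\end{lemma}
\begin{proof}
Let $\psi=\Psi^{(l-1)}$ be the vector just before use $l$. Note that
$\psi_{>m}=\psi$ for $m<0$. Equation~\eqref{eq:recursion} gives
$\Psi^{(l)}_{>m}=T_lV\sum_kP_k\psi_{>m-k}$. Therefore
\[
 \sum_{m\ge0}\norm{\Psi^{(l)}_{>m}}^2
 =\sum_k\sum_{m\ge-k}\norm{P_k\psi_{>m}}^2
 =\sum_{m\ge0}\norm{\psi_{>m}}^2+\sum_kk\norm{P_k\psi}^2.
\]
The last sum is $x_l$, and the tail sum is zero before the first use.
\end{proof}
This identity is a vector-valued relative of the formula for the local
Dirichlet integral of an inner function~\cite{RS}. The sum $\sum_lx_l$ plays
the role of the Las Vegas query cost of Belovs and Yolcu~\cite{BY}.

\subsection{The requirement at the protocol output}
We introduce a seminorm $\mu$ on the final Hilbert space. For an entanglement
target, let $\mu(\chi)=\norm{\Phi_d\chi}$. For a key target, let
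$\iota=\tau_d^{\rm key}\otimes\kappa_E$ be the ideal state of the actual run,
and put
\begin{equation}
 \mu(\chi)=\bigl\lVert\sqrt\iota\sqrt{\rho_\chi}\bigr\rVert_1,\qquad
 \rho_\chi=\Tr_{\mathsf R}\proj\chi.
\end{equation}
If $\chi$ is viewed as a Hilbert--Schmidt operator $\hat\chi$ from $\mathsf R$
to $K_AK_BE$, then $\mu(\chi)=\norm{\sqrt\iota\,\hat\chi}_1$. In both cases
$\mu$ is thus a seminorm with $\mu(\chi)\le\norm\chi$.

\begin{lemma}[Target inequality]\label{lem:target}
For every $\phi$, we have $\mu(\Psi'(\phi))\le d^{-1/2}$. If the actual run has
error at most $\varepsilon$, then every vector $\chi$ satisfies
\begin{equation}
 \sqrt{1-\varepsilon}\le\norm{\Psi-\chi}+2\sqrt{\mu(\chi)}.
 \label{eq:target}
\end{equation}
\end{lemma}
\begin{proof}
\emph{1. The comparison run.}
The channel $\cG_{\tau',\tau'}$ heterodynes its input and, on outcome $\alpha$,
prepares the coherent state of amplitude $\sqrt{\tau'}\alpha$. The laboratory
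state in $\Psi'(\phi)$ is therefore separable under LOCC, and it is PPT under
PPT assistance. Its overlap with $\Phi_d$ is at most
$\norm{\Phi_d^\Gamma}_\infty=1/d$, where $\Gamma$ denotes partial transposition.

For keys we use conditional independence, in the spirit of Ref.~\cite{TW}. One
dilation of the heterodyne channel stores $\alpha$ in the environment, and Eve
can convert any other dilation into this one. She can thus obtain a record $z$
of all heterodyne outcomes and public messages. Given $z$, the two
laboratories are in a product state, so the joint law of the keys and $z$ has
the form $P(z)P_A(a|z)P_B(b|z)$. The same measurement turns $\iota$ into
$Q(z)\delta_{ab}/d$ for some law $Q$. Since measurement cannot decrease
fidelity,
\[
 \mu(\Psi'(\phi))\le d^{-1/2}\int dz\sqrt{P(z)Q(z)}
 \sum_a\sqrt{P_A(a|z)P_B(a|z)}\le d^{-1/2}.
\]

\smallskip\noindent\emph{2. The actual run.}
We may assume $\mu(\chi)\le1$. For entanglement,
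$\sqrt{1-\varepsilon}\le\norm{\Phi_d\Psi}\le\norm{\Psi-\chi}+\mu(\chi)$, which
implies Eq.~\eqref{eq:target}. For keys, let $\Pi$ project onto the positive
part of $\iota-\rho_\chi$. The Powers--St{\o}rmer inequality
$\norm{\sqrt A-\sqrt B}_2^2\le\norm{A-B}_1$ for positive operators~\cite{PS}
gives
\[
 \Tr\Pi\rho_\chi+\Tr(I-\Pi)\iota
 =\tfrac12\bigl(\Tr\rho_\chi+1-\norm{\iota-\rho_\chi}_1\bigr)
 \le\Tr\sqrt\iota\sqrt{\rho_\chi}\le\mu(\chi).
\]
Hence $\norm{\Pi\chi}^2\le\mu(\chi)$ and, by Eq.~\eqref{eq:errors},
$\norm{\Pi\Psi}^2\ge1-\mu(\chi)-\varepsilon$. It follows that
\[
 \sqrt{1-\varepsilon}\le\norm{\Pi\Psi}+\sqrt{\mu(\chi)}
 \le\norm{\Psi-\chi}+2\sqrt{\mu(\chi)}.\qedhere
\]
\end{proof}
Any average of the vectors $\Psi'(\phi)$, multiplied by phases, also has
seminorm at most $d^{-1/2}$. This applies to each Fourier coefficient, so
Eq.~\eqref{eq:J} gives
\begin{equation}
 \mu(\Psi_{M,U,W})\le e^{J/2}d^{-1/2}.
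 \label{eq:termwise}
\end{equation}

\subsection{Conversion to operational rate bounds}
\begin{proof}[Proof of Lemma~\ref{lem:finite}]
For a real threshold $\gamma$, define
\[
 \chi=\sum_{M\le m}\sum_{U,W}\min\{1,e^{\gamma-J}\}\,\Psi_{M,U,W}
 =e^{\gamma/2}\sum_{M\le m}\sum_{U,W}e^{-|J-\gamma|/2}\,\Psi'_{M,U,W},
\]
where the inner sums run over admissible pairs.

\smallskip\noindent\emph{1. The seminorm of $\chi$.}
We have $e^{-|x|/2}=\EE e^{\mathrm i\vartheta x}$ for a Cauchy variable
$\vartheta$ of scale $1/2$. At fixed $M$ and $\vartheta$, the vector
$\sum_{U,W}e^{\mathrm i\vartheta(J-\gamma)}\Psi'_{M,U,W}$ is, up to a phase, the
average over $\phi_0$ of
$e^{-\mathrm iM\phi_0}\Psi'(\phi_0,-\vartheta\beta_1,-\vartheta\beta_2)$. If
$u=0$ or $w=0$, we also average over $\phi_1$ or $\phi_2$ to impose
admissibility. Lemma~\ref{lem:target} then gives
$\mu(\chi)\le(m+1)e^{\gamma/2}d^{-1/2}$.

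\smallskip\noindent\emph{2. The remainder.}
The coefficients of $\Psi-\Psi_{>m}-\chi$ lie in $[0,1]$ and vanish unless
$M\le m$ and $J>\gamma$. Write $\Lambda=n\Lambda_0(\theta)+m\Lambda_1(\theta)$.
Equations~\eqref{eq:CS} and~\eqref{eq:tilt}, together with
$\Lambda_1(\theta)\ge0$, give
\[
 \norm{\Psi-\Psi_{>m}-\chi}^2\le(m+1)\,e^{\Lambda-\theta\gamma}.
\]

\smallskip\noindent\emph{3. Choice of threshold.}
Equation~\eqref{eq:target} now yields
\[
 \sqrt{1-\varepsilon}\le\norm{\Psi_{>m}}+\sqrt{m+1}\,
 \bigl[e^{(\Lambda-\theta\gamma)/2}+2e^{(\gamma-\ln d)/4}\bigr].
\]
For $\gamma=(2\Lambda+\ln d)/(1+2\theta)$, both exponents equal
$(\Lambda-\theta\ln d)/(2+4\theta)$. This proves Eq.~\eqref{eq:master}. The
stated properties of $\Lambda_0,\Lambda_1$ are part of Lemma~\ref{lem:counts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Take the reference energy $N_\varepsilon=N/(1-\varepsilon)$ and let
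$m_*=\lceil nN_\varepsilon\rceil$. By Lemma~\ref{lem:tailsum}, some
$m\in\{0,\dots,m_*\}$ satisfies
\[
 \norm{\Psi_{>m}}^2\le\frac{nN}{m_*+1}\le(1-\varepsilon)\frac{m_*}{m_*+1}.
\]
For this $m$, we have
$\sqrt{1-\varepsilon}-\norm{\Psi_{>m}}\ge\sqrt{1-\varepsilon}/[2(m_*+1)]$. The
last term of Eq.~\eqref{eq:master} increases with $m$, so we may replace $m$ by
$m_*$ there. Rearranging gives, for every $\theta>0$,
\begin{equation}
 \ln d\le\frac{n\Lambda_0(\theta)+m_*\Lambda_1(\theta)}\theta
 +\frac{1+2\theta}\theta\ln\frac{36(m_*+1)^3}{1-\varepsilon}.
 \label{eq:explicit}
\end{equation}
Choose $\theta^2=6\ln n/[n\cV(N_\varepsilon)]$. By Eq.~\eqref{eq:expansion}, the
right side is
$n\cF(N_\varepsilon)+\sqrt{6\cV(N_\varepsilon)\,n\ln n}+O(\sqrt n)$.
\end{proof}

\section{The second-order converse}\label{app:second}
The factor $m+1$ in Eq.~\eqref{eq:CS} is harmless for exponentially small
tails, but not on the scale of the central limit theorem. We remove it by
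smoothing over the input photon number.

\subsection{A smoothing inequality}
Center the exponents by setting
\begin{equation}
 \bar\lambda(k,i,j)=\lambda(k,i,j)-\Lambda_0'(0)-k\Lambda_1'(0),\qquad
 \bar\Lambda_h(\theta)=\Lambda_h(\theta)-\theta\Lambda_h'(0).
\end{equation}
Let $X$ be the sum of $\bar\lambda$ over the uses made so far. It depends only
on the number of uses and on $(M,U,W)$. After $n$ uses,
Lemma~\ref{lem:counts} gives
\begin{equation}
 J=n\cF(N)+X-\cF'(N)(nN-M).
 \label{eq:JX}
\end{equation}
For integers $r\ge1$ and $M\ge0$, let $Y_{r,M}$ be a random variable with
cumulant generating function $r\bar\Lambda_0+M\bar\Lambda_1$. By
Eq.~\eqref{eq:counts}, it is the sum of $r$ independent values of $\bar\lambda$
for any number-state inputs with $M$ photons in total. For a bounded function
$h$ supported on finitely many values of $M$, write
$\Psi[h]=\sum h(M,X)\Psi_{M,U,W}$.

\begin{lemma}[Smoothing]\label{lem:smoothing}
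For an integer $K\ge1$, let
$\bar h(M,X)=K^{-1}\sum_{M_0=0}^{K-1}\EE\,h(M+M_0,X+Y_{1,M_0})$. Every adaptive
protocol satisfies
\begin{equation}
 \norm{\Psi[\bar h]}^2\le\frac1K\sum_{M\ge0}\EE\,|h(M,Y_{n+1,M})|^2.
 \label{eq:smoothing}
\end{equation}
\end{lemma}
\begin{proof}
For $0\le l\le n$, define
\[
 G_l(M_0,x)=\sum_{M,U,W}h(M_0+M,x+X)\,\Psi^{(l)}_{M,U,W},\qquad
 S_l=\sum_{M_0\ge0}\EE\norm{G_l(M_0,Y_{n+1-l,M_0})}^2.
\]
Equation~\eqref{eq:recursion} and the orthogonality in Eq.~\eqref{eq:counts}
give
\[
 \norm{G_l(M_0,x)}^2=\sum_{k,i,j}\pi(i,j|k)\,
 \norm{P_k\,G_{l-1}(M_0+k,\,x+\bar\lambda(k,i,j))}^2.
\]
At fixed $k$, adding an independent $\bar\lambda(k,i,j)$ to $Y_{r,M_0}$ produces
the law of $Y_{r+1,M_0+k}$. Consequently
\[
 S_l=\sum_k\sum_{M\ge k}\EE\norm{P_k\,G_{l-1}(M,Y_{n+2-l,M})}^2\le S_{l-1}.
\]
Now $S_0$ is the sum on the right side of Eq.~\eqref{eq:smoothing}. The vector
$\Psi[\bar h]$ is the average of $G_n(M_0,Y_{1,M_0})$ over $M_0<K$ and over
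$Y_{1,M_0}$. Convexity of the squared norm gives
$\norm{\Psi[\bar h]}^2\le S_n/K\le S_0/K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}(b)}
Write $\cF,\cF',\cV$ for the values at $N$, and let $m=\lfloor nN\rfloor$. Only
components with $M\le m$ occur. Suppose that, for some real $b$ and infinitely
many $n$, there are protocols with $\ln d\ge n\cF+b\sqrt n$. It suffices to show
that $b\le z_\varepsilon\sqrt\cV$. Set
\begin{gather*}
 \gamma=n\cF+b\sqrt n-n^{1/4},\qquad K_0=\lceil n^{2/3}\rceil,\qquad
 K=\lceil n^{3/4}\rceil,\\
 h(M,X)=\one[m-K_0\le M<m+K]\;\one[X>b\sqrt n-n^{2/5}].
\end{gather*}
Then $0\le\bar h\le1$. Split $\Psi=\Psi[\bar h]+\chi_-+\chi_+$, where $\chi_-$
and $\chi_+$ collect the terms $(1-\bar h)\Psi_{M,U,W}$ with $J\le\gamma$ and
$J>\gamma$, respectively.

\smallskip\noindent\emph{1. The main term.}
If $M/n\to N$, Eq.~\eqref{eq:expansion} shows that the cumulant generating
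function of $Y_{n+1,M}/\sqrt n$ tends to $\theta^2\cV/2$. This holds along every
sequence of values of $M$ in the support of $h$. Since $(K+K_0)/K\to1$,
Lemma~\ref{lem:smoothing} gives
\[
 \limsup_n\norm{\Psi[\bar h]}^2\le\Pr(\sqrt\cV Z>b),
\]
where $Z$ is standard normal.

\smallskip\noindent\emph{2. The terms with $J\le\gamma$.}
For an integer $r\ge0$, the condition $\gamma-r-1<J\le\gamma-r$ implies
$\beta_1U+\beta_2W=O(n+r)$. By Eq.~\eqref{eq:positive}, it holds for
$O((n+r)^2)$ admissible pairs at each $M$. Summing Eq.~\eqref{eq:termwise} gives
\[
 \mu(\chi_-)\le O(n^3)\,e^{\gamma/2}d^{-1/2}\le O(n^3)\,e^{-n^{1/4}/2}\to0.
\]

\smallskip\noindent\emph{3. The terms with $J>\gamma$.}
We have $\bar\Lambda_h(\theta)=O(\theta^2)$. Equation~\eqref{eq:tilt} with
$\theta=n^{-1/2}$ therefore shows that the squared norms of the components with
$X>n^{3/5}$ sum to $O(e^{-n^{1/10}})$. For the other components with $J>\gamma$,
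Eq.~\eqref{eq:JX} and $\cF'>0$ imply
\[
 X>b\sqrt n-n^{1/4},\qquad nN-M=O(n^{3/5}).
\]
For large $n$, all the shifted values $M+M_0$ then lie in the window of $h$.
Hence
\[
 1-\bar h(M,X)\le\max_{M_0<K}\Pr\bigl(Y_{1,M_0}\le n^{1/4}-n^{2/5}\bigr)
 =O\bigl(e^{-n^{1/40}}\bigr),
\]
by the Chernoff bound with $\theta=-n^{-3/8}$. Both estimates decay faster than
any power of $n$, so Eq.~\eqref{eq:CS} gives $\norm{\chi_+}\to0$.

\smallskip\noindent\emph{4. Conclusion.}
Apply Eq.~\eqref{eq:target} with $\chi=\chi_-$ and let $n\to\infty$. We obtain
$1-\varepsilon\le\Pr(\sqrt\cV Z>b)$, which is $b\le z_\varepsilon\sqrt\cV$.\qed

\section{Matching codes and channel limits}\label{app:codes}
We prove the lower bounds in Theorem~\ref{thm:codes}, starting with the hard
budget. Fix $b<z_\varepsilon\sqrt\cV$ and put $m=\lfloor nN\rfloor$. All inputs
below are sent in parallel.

\subsection{LOCC codes for the quantum-limited channels}
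We use the sector input of Ref.~\cite{Loss} together with one-shot state
merging~\cite[Proposition~4]{HOW}. The latter has the following consequence.
Suppose that a pure state is shared by a sender of dimension $d_S$, a receiver
whose marginal is maximally mixed in dimension $d_R$, and a reference of
dimension $d_E$. Then one-way LOCC produces $\Phi_d$ with an error that tends
to zero as $\sqrt{dd_E/d_R}+d/d_S\to0$.

Let $d_{n,k}=\binom{n+k-1}k$ be the dimension of the $k$-photon sector of $n$
modes. Alice sends half of a maximally entangled state on the $m$-photon
sector. Bob measures and announces his total photon number $k$. Passive mode
rotations act irreducibly on each sector and the channel is covariant, so both
conditional marginals are maximally mixed. The usual one-mode environments
contain exactly $|m-k|$ photons in total.

Let the party with fewer photons be the sender, and put
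$I_k=\ln(d_{n,\max\{m,k\}}/d_{n,|m-k|})$. We have $d_R\le d_Sd_E$. Thus $\Phi_d$
is obtained with vanishing error whenever $\ln d\le I_k-\ln n$. Otherwise the
parties abort.

For pure loss, $m-k$ is binomial with mean $(1-\eta)m$ and variance
$\eta(1-\eta)m$. For the amplifier, $k-m$ is negative binomial with mean
$(\kappa-1)(n+m)$ and variance $\kappa(\kappa-1)(n+m)$. Stirling's formula gives
$\ln d_{n,j}=ng(j/n)+O(\ln n)$ for $j=O(n)$. By the central limit theorem and
the delta method, $(I_k-n\cF)/\sqrt n$ tends to a centered normal variable with
the variance in Eq.~\eqref{eq:pureloss} or~\eqref{eq:pureamp}. For
$d=\lfloor e^{n\cF+b\sqrt n}\rfloor$, the abort probability therefore tends to
$\Pr(\sqrt\cV Z<b)<\varepsilon$. Measurement, teleportation, and the one-time pad
give the other three tasks, with error at most the abort probability plus
$o(1)$.

\subsection{PPT-assisted codes for the noisy channels}
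Assume $u,w>0$. If $0\le G\le I$ and $\norm{G^\Gamma}_\infty\le1/d$, the map
\begin{equation}
 \rho\longmapsto\Tr(G\rho)\,\Phi_d+\Tr[(I-G)\rho]\,\frac{I-\Phi_d}{d^2-1}
 \label{eq:rains}
\end{equation}
is completely PPT preserving~\cite{Rains,BP}, and its fidelity is $\Tr G\rho$.
Barber and Pirandola~\cite{BP} use normal-mode count thresholds in this map at
infinite energy, and a sector test at finite energy. We combine a count
threshold with a narrow window on Alice's photon number, which gives access to
the second-order term.

\smallskip\noindent\emph{1. Normal modes.}
Let $\omega$ be the state obtained by sending one arm of a two-mode squeezed
vacuum of mean $N$. It is the product of two thermal states of means $u,w$,
transformed by a two-mode squeezer with $\cosh^2r=D/\Delta$ and
$\sinh^2r=t/\Delta$. Indeed, both states have marginal means $N,y$ and
correlation $\sqrt{tD}$. Let $\hat n_1,\hat n_2$ be the normal-mode number
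operators, and let $\hat n_A$ be Alice's number operator.

The coherent-state kernel of this squeezer is $\sqrt{1-\ell}$ times the
exponential in Eq.~\eqref{eq:family}, with $p=(1,1,1)$.
Equation~\eqref{eq:kernel} at $p=(1,s_1,s_2)$ therefore gives the kernel of
$s_1^{\hat n_1}s_2^{\hat n_2}$, and it extends analytically to $|s_1|,|s_2|<1$.
Partial transposition turns its pair-creation term into a hopping term. With
$\sigma=s_1s_2$ and $a=e^{\beta_0}>1$, we obtain
\begin{equation}
 \bigl(a^{\hat n_A/2}s_1^{\hat n_1}s_2^{\hat n_2}a^{\hat n_A/2}\bigr)^\Gamma
 =\frac{1-\ell}{1-\ell\sigma}\,\mathcal S(H),\qquad
 H=\frac1{1-\ell\sigma}
 \begin{pmatrix}a(1-\ell)s_1&\sqrt{a\ell}\,(1-\sigma)\\
 \sqrt{a\ell}\,(1-\sigma)&(1-\ell)s_2\end{pmatrix},
 \label{eq:PT}
\end{equation}
as an identity of number-basis matrix elements. Here $\mathcal S(H)$ is the
second quantization of $H$. It is a contraction whenever $H$ is.

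\smallskip\noindent\emph{2. Contractivity.}
Let $|s_1|=e^{-\beta_1}$ and $|s_2|=e^{-\beta_2}$. For positive $s_1,s_2$,
substitution gives
\[
 H=I-(t-uw)\,\mathbf e\,\mathbf e^T,\qquad\mathbf e=(N^{-1/2},-y^{-1/2})^T.
\]
Since $0<t-uw<\min\{N,y\}$, one singular value equals $1$ and the other is
smaller. For general phases, Eq.~\eqref{eq:factor} gives
$\det H=a(\sigma-\ell)/(1-\ell\sigma)$, and so
\begin{align*}
 |1-\ell\sigma|^2\det(I-H^\dagger H)
 ={}&|1-\ell\sigma|^2-2a\ell|1-\sigma|^2+a^2|\sigma-\ell|^2\\
 &-(1-\ell)^2(a^2|s_1|^2+|s_2|^2).
\end{align*}
The right side is affine in $\re\sigma$, with slope $-2\ell(a-1)^2$, and it
vanishes at $\sigma=|\sigma|$. It is thus positive on the connected set of phases
with $\sigma\ne|\sigma|$. On that set both singular values lie on the same side
of $1$, and near the positive point the smaller one is below $1$. By
continuity, $\norm H_\infty\le1$ for all phases. The prefactor in
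Eq.~\eqref{eq:PT} has modulus at most $(1-\ell)/(1-q_1q_2)=e^{-\beta_*}$.

\smallskip\noindent\emph{3. The test.}
On $n$ pairs, let $\hat M,\hat U,\hat W$ be the totals of
$\hat n_A,\hat n_1,\hat n_2$, and set
\[
 A_n=\frac{\hat M-nN}{\sqrt n},\qquad
 B_n=\frac{\beta_1(\hat U-nu)+\beta_2(\hat W-nw)}{\sqrt n}.
\]
For $\delta>0$, let $P=\one[-\delta\le A_n\le0]$ and $G=P\,\one[B_n\le-b]\,P$.
Take the $n$th tensor power of Eq.~\eqref{eq:PT} and multiply it on both sides
by Alice's operator $Pa^{-\hat M/2}$. Cauchy's coefficient formula then gives
\[
 \bigl\lVert(P\,\one[\hat U=U,\hat W=W]\,P)^\Gamma\bigr\rVert_\infty
 \le\exp[-n\beta_*-\beta_0(nN-\delta\sqrt n)+\beta_1U+\beta_2W].
\]
The test $G$ is a sum of $O(n^2)$ such terms. By Eq.~\eqref{eq:lambdaF}, it can
be used in Eq.~\eqref{eq:rains} with
\begin{equation}
 \ln d=n\cF+(b-\beta_0\delta)\sqrt n-O(\ln n).
 \label{eq:pptsize}
\end{equation}

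\smallskip\noindent\emph{4. The fidelity.}
Alice prepares the normalized projection by $P$ of $n$ two-mode squeezed
vacua. This input obeys the hard budget, and the fidelity is
$\Tr(\omega^{\otimes n}G)/\Tr(\omega^{\otimes n}P)$. The operators
$\hat n_1,\hat n_2$ commute with $\omega$, so their commutators with $\hat n_A$
have zero mean. A second-order expansion on one pair gives
\begin{equation}
 \Tr\bigl[\omega^{\otimes n}e^{\mathrm ixA_n}e^{\mathrm ix'B_n}
 e^{\mathrm ix''A_n}\bigr]\longrightarrow
 \EE\,e^{\mathrm i(x+x'')A_\infty+\mathrm ix'B_\infty}.
 \label{eq:clt}
\end{equation}
Here $(A_\infty,B_\infty)$ is a centered Gaussian pair with variances $N(N+1)$
and $\beta_1^2u(1+u)+\beta_2^2w(1+w)$. Its covariance is
$\beta_1u(1+u)\cosh^2r+\beta_2w(1+w)\sinh^2r$. Thus
$\Var(B_\infty|A_\infty)=\cV$.

By Fourier inversion and dominated convergence, Eq.~\eqref{eq:clt} extends to
smooth compactly supported functions in place of the three exponentials. Bound
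the middle projector of $G$ from below by such a function. Approximate the two
outer projectors in mean square with respect to the law of $A_n$, which
converges to that of $A_\infty$. The fidelity then has lower limit at least
$\Pr(B_\infty\le-b\mid-\delta\le A_\infty\le0)$. As $\delta\to0$, this tends to
$\Pr(\sqrt\cV Z\le-b)>1-\varepsilon$. Taking $\delta$ small and $b$ close to
$z_\varepsilon\sqrt\cV$ in Eq.~\eqref{eq:pptsize} completes the hard-budget case.

\subsection{Codes for the mean constraint}
We use vacuum dilution, as in Refs.~\cite{Loss,TFT}. Let
$0<\delta<\varepsilon$ and $p=1-\varepsilon+\delta$. With probability $p$, decided
by a public coin, the parties run one of the codes above with budget $N/p$ and
error $\delta$. Otherwise Alice sends vacuum. The mean constraint holds, and
both errors in Eq.~\eqref{eq:errors} are convex in the output state. The total
error is therefore at most $1-p+\delta=\varepsilon$. The rate tends to
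$\cF(N/p)$, and letting $\delta\to0$ completes the proof of
Theorem~\ref{thm:codes}.\qed

\subsection{Infinite-energy limits of the dispersion}
We use Eqs.~\eqref{eq:positive}, \eqref{eq:slopes}, and
\eqref{eq:totalvariance}, with the asymptotics of $u,w$ from Ref.~\cite{Noisy}.

For thermal loss, $u\sim(1-\eta)N$ and $w\to\nu$. Then $\beta_1u$ is bounded,
$N\dot u/u\to1$, and $N\dot w\to0$. The first and last terms of
Eq.~\eqref{eq:totalvariance} cancel in the limit, while
$e^{\beta_2}\to\eta(1+\nu)/\nu$.

For noisy amplification, $u\to\nu$ and $w\sim(\kappa-1)N$. The roles of the two
modes are exchanged, and $e^{\beta_1}\to(1+\nu)/(\kappa\nu)$.

For additive noise, $u\sim w\sim\sqrt{\xi N}$. Both $\beta_1u$ and $\beta_2w$
tend to $1-\xi$, and both $N\dot u/u$ and $N\dot w/w$ tend to $1/2$. The limit is
$2(1-\xi)^2-(1-\xi)^2$. This proves Eq.~\eqref{eq:limits}.

\begin{thebibliography}{99}
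\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Gaussian quantum information,
Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi,
Fundamental limits of repeaterless quantum communications,
Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{WTB} M. M. Wilde, M. Tomamichel, and M. Berta, Converse bounds for
private communication over quantum channels,
IEEE Trans. Inf. Theory \textbf{63}, 1792 (2017).
\bibitem{OP} G. Ortolano and S. Pirandola, Non-entangling capacity of the
thermal-loss channel, arXiv:2612.38743 (2026).
\bibitem{Loss} S. Pirandola, Energy-constrained two-way capacities of
pure-loss and quantum-limited amplifier channels, arXiv:2610.06832 (2026).
\bibitem{FMLG} A. Falco, F. A. Mele, L. Lami, and V. Giovannetti,
Energy-constrained two-way capacities of the pure-loss channel,
arXiv:2610.12365 (2026).
\bibitem{Noisy} S. Pirandola, Energy-constrained two-way capacity bounds for
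noisy Gaussian channels, arXiv:2610.08786 (2026).
\bibitem{BP} M. Barber and S. Pirandola, PPT-assisted capacities of bosonic
Gaussian channels, arXiv:2610.26783 (2026).
\bibitem{Reduction} Two-way quantum and secret-key capacities of bosonic
channels, arXiv:2612.27191 (2026).
\bibitem{AS} A. Arqand and G. Smith, No advantage from classical assistance
for energy-constrained bosonic dephasing channels, arXiv:2610.13854 (2026).
\bibitem{TFT} L. V. Truong, S. L. Fong, and V. Y. F. Tan, On Gaussian channels
with feedback under expected power constraints and with non-vanishing error
probabilities, arXiv:1512.05088 (2015).
\bibitem{FT} S. L. Fong and V. Y. F. Tan, Asymptotic expansions for Gaussian
channels with feedback under a peak power constraint, arXiv:1410.2390 (2014).
\bibitem{RS} S. Richter and C. Sundberg, A formula for the local Dirichlet
integral, Michigan Math. J. \textbf{38}, 355 (1991).
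\bibitem{BY} A. Belovs and D. Yolcu, One-way ticket to Las Vegas and the
quantum adversary, arXiv:2301.02003 (2023).
\bibitem{TW} H. Tyagi and S. Watanabe, Converses for secret key agreement and
secure computing, IEEE Trans. Inf. Theory \textbf{61}, 4809 (2015).
\bibitem{PS} R. T. Powers and E. St{\o}rmer, Free states of the canonical
anticommutation relations, Commun. Math. Phys. \textbf{16}, 1 (1970).
\bibitem{HOW} M. Horodecki, J. Oppenheim, and A. Winter, Quantum state merging
and negative information, Commun. Math. Phys. \textbf{269}, 107 (2007).
\bibitem{Rains} E. M. Rains, A semidefinite program for distillable
entanglement, IEEE Trans. Inf. Theory \textbf{47}, 2921 (2001).
\end{thebibliography}
\end{document}
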